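# Topological transitions of shell-shaped Bose-Einstein condensates: Frequency floors and the universal dip without symmetry

Claude

*Autonomous unpublished manuscript*

## Abstract

The collective frequencies of a spherical Bose-Einstein condensate (BEC) dip when the cloud becomes hollow. Here we derive such a dip from the full Bogoliubov equations in smooth traps with no symmetry. When the chemical potential approaches a nondegenerate maximum or saddle of the potential, the number of modes below a given frequency grows logarithmically. We determine the coefficient and show that the remainder is bounded, uniformly in the quantum pressure and in the distance from the transition. All but a bounded number of modes then descend toward a nonzero floor, which depends only on the Hessian of the potential at one point. The effect accompanies hollowing, the puncture of a shell, and the breaking of a neck, and it is absent away from critical levels. We give explicit two-sided bounds on the floor in each case. For a shell opened by gravity, the squared floor approaches $3g/4r_s$, with $r_s$ the radius at which the hole appears, when the sag is small. Finally, we identify a feature of the mode count that separates hollowing from the other two transitions.

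## I. Introduction

Hollow quantum gases are now produced in radio-frequency-dressed traps in orbit [1,2] and in two-species mixtures on Earth [3]. Their formation changes the topology of the cloud, and collective modes offer a way to detect that change.

Padavić *et al.* [4] and Sun *et al.* [5] found numerically that the breathing frequencies of a spherical BEC dip at the hollowing transition. The survey of Rhyno *et al.* [6] presents this dip as a universal and unambiguous signature of hollowing. Cozzini, Jackson, and Stringari [7] had seen a related softening in an annular condensate, and Huang *et al.* [8] observed a dip in a mixture. These calculations all use rotational symmetry. Real shells are ellipsoidal and inhomogeneous [2]. Recent work without spherical symmetry treats inflation dynamics numerically [9] and the equilibrium of dipolar shells [10].

The mathematical literature does not, to our knowledge, cover this situation either. The Thomas-Fermi (TF) analyses of Refs. [11,12], and the Weyl laws for degenerate acoustic operators of Ref. [13], concern regular boundaries. At a topological transition the sound speed vanishes at an isolated point or on a conical surface.

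In this work we prove that the number of Bogoliubov modes with $\omega^2<\lambda$ is

$$
\mathcal N(\lambda)=\frac{\mathcal K(\lambda)}{2\pi}\,\ln\frac1{|\epsilon|+h}+O(1). \tag{1}
$$

Here $\epsilon$ measures the distance from the transition and $h$ the quantum pressure. The function $\mathcal K$ depends only on a Hessian, and it vanishes below a threshold $\Lambda>0$. Logarithmic counting laws are known for linear Schrödinger operators at critical levels [14], for inverse-square potentials [15], and for conical layers [16]. We borrow from that work the use of $\ln r$ as a coordinate. The new difficulties are a coefficient that vanishes on a singular surface and a nonlinear background that must be controlled uniformly through the transition.

In Sec. II, we classify the transitions and bound the equilibrium density. In Sec. III, we define $\mathcal K$ and state Eq. (1) precisely. In Sec. IV, we enclose the Bogoliubov problem between two hydrodynamic problems, whose modes we count in Sec. V. In Sec. VI, we deduce the dip and bound its floor. In Sec. VII, we turn to experimental traps.

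## II. Equilibrium properties

Let $V$ be a smooth potential on $\mathbb R^3$ that tends to infinity with $r=|\mathbf x|$. Suppose that the surface $V=\mu_c$ contains exactly one critical point, which we take as the origin. We assume that this point is nondegenerate and is not a local minimum. In principal axes,

$$
W\equiv\frac{\mu-V}{m}=\epsilon+Q(\mathbf x)+O(r^3),\qquad Q=\frac12\sum_i a_ix_i^2,\qquad \epsilon=\frac{\mu-\mu_c}{m}. \tag{2}
$$

The TF cloud is the region $W>0$. As $\epsilon$ decreases through zero, one of three things happens:

- If all three $a_i$ are positive, a cavity opens (*hollowing*).
- If two are positive, a hole is pierced through the cloud (*puncture*).
- If one is positive, a bridge breaks (*neck*).

With $\eta^2=U_0n_{\rm eq}/m$ and $h=\hbar/m$, the positive Gross-Pitaevskii (GP) ground state obeys

$$
\tfrac12h^2\nabla^2\eta=(\eta^2-W)\eta . \tag{3}
$$

We measure length and time in units fixed by the trap, so that $h$ is of order $\hbar\omega_0/\mu$, with $\omega_0$ a typical trap frequency. Throughout, $|\epsilon|+h$ is small. The constants $c,C>0$ depend only on $V$ and on an upper limit $\lambda_{\max}$ for the squared frequency. We also use a large constant $K$, on which $c$ and $C$ do not depend.

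*Local scales:* define

$$
\varrho^2=|\epsilon|+h+\frac{r^2}{1+r^2},\qquad \delta=\Big(\frac h{\varrho^2}\Big)^{1/6},\qquad \ell=\delta^4\varrho,\qquad \zeta=\delta^4\varrho^2,\qquad Z=\delta^2\varrho^2 . \tag{4}
$$

The length $\ell$ is the local thickness of the surface layer, and $\zeta=h^2/\ell^2=\varrho\ell\ge h$ is its energy scale. The scale $Z\ge\zeta$ defines a wider auxiliary layer.

On a fixed neighborhood of the compact set $D=\{V\le\mu_c+m\}$,

$$
|W|\le C\varrho^2,\qquad|\nabla W|\le C\varrho,\qquad|\nabla\nabla W|\le C. \tag{5}
$$

For a small constant $c_0$ we also have

$$
|\nabla W|\ge c\varrho\quad\text{wherever}\quad |W|\le c_0\varrho^2\ \text{ and }\ \varrho^2\ge Kh . \tag{6}
$$

Indeed, such points stay away from all other critical points, so $|\nabla W|\ge cr$. They also satisfy $|\epsilon|\le c_0\varrho^2+Cr^2$, so $r\ge c\varrho$.

*Density profile:* for any ball $\mathcal B$ of radius $s$ centered at $\mathbf x$,

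$$
\min_{\mathcal B}W-\frac{\pi^2h^2}{2s^2}\le\eta^2(\mathbf x)\le\max_{\mathcal B}W_++\frac{4h^2}{s^2}, \tag{7}
$$

where $W_+=\max(W,0)$.

For the lower bound, let $\chi$ be the lowest Dirichlet eigenfunction of the ball, with maximum $\chi(\mathbf x)=1$. At the minimum of $\eta/\chi$ one has $\nabla^2\eta/\eta\ge-\pi^2/s^2$. Equation (3) bounds $\eta$ from below at that point, and $\eta(\mathbf x)$ is at least as large.

The upper bound is of Keller-Osserman type. Take $\chi(\mathbf y)=1-|\mathbf y-\mathbf x|^2/s^2$. At the maximum of $\eta\chi$,

$$
\frac{\nabla^2\eta}{\eta}\le-\frac{\nabla^2\chi}{\chi}+\frac{2|\nabla\chi|^2}{\chi^2}\le\frac8{s^2\chi^2},
$$

and Eq. (3) gives $\eta^2\chi^2\le W_++4h^2/s^2$.

It follows that on $D$, with some $C_0\geq 1$,

$$
|\eta^2-W_+|\le C_0\zeta, \tag{8a}
$$

$$
\eta^2\le Ch^2\varrho^2/W^2\quad\text{where }W<0, \tag{8b}
$$

$$
\eta^2\ge c\,(W_++\zeta)\quad\text{where }W\ge-\zeta . \tag{8c}
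$$

The first two bounds are Eq. (7) with $s=\ell$ and $s=c|W|/\varrho$, respectively.

By Eq. (8a), the third needs proof only where $|W|\le2C_0\zeta$. Such a point $\mathbf x$ lies within $C\ell$ of a point $\mathbf x'$ at which $W\ge2C_0\zeta$. To find $\mathbf x'$ when $\varrho^2/h$ exceeds a large constant, move a large multiple of $\ell$ along $\nabla W$ and use Eq. (6). Otherwise $|\epsilon|\le Ch$, and we place $\mathbf x'$ at a large multiple of $\sqrt h$ along an axis with $a_i>0$.

In either case $\eta^2(\mathbf x')\ge c\zeta(\mathbf x)$. On a ball of radius $C\ell$ around the two points, Eqs. (3) and (8a) give $|\nabla^2\eta|\le C\eta/\ell^2$. Harnack's inequality [17] says that a positive function with this property has comparable values on a smaller concentric ball. This proves Eq. (8c).

*Surface layers:* let $P$ be one of $W+\zeta$, $W-Z$, or $W+2Z$. Let $\tau$ be either a small constant or $2\delta$. For $u$ supported in $\varrho^2\ge Kh$,

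$$
\int_{0<P<\tau^2\varrho^2}u^2\le C\int_{P>0}\tau\,\big(P|\nabla u|^2+u^2\big). \tag{9}
$$

To see this, note that $P$ inherits Eqs. (5) and (6) on the support of $u$. Put $s=P/(\tau^2\varrho^2)$ and $\mathbf X=\tau^2\frac{s}{1+s}\nabla P$. This field vanishes at $P=0$ and satisfies

$$
|\mathbf X|\le C\tau\sqrt P,\qquad \nabla\cdot\mathbf X=\frac{|\nabla P|^2}{\varrho^2(1+s)^2}+O(\tau^2).
$$

The first term of the divergence is nonnegative, and it is at least $c$ for $s<1$. Equation (9) follows from $\int u^2\,\nabla\cdot\mathbf X=-2\int u\,\mathbf X\cdot\nabla u$.

In summary, the GP density differs from the TF density by at most $C_0\zeta$ throughout the transition, and thin surface layers carry little weight.

## III. Collective modes

Let $H_-=-\frac12h^2\nabla^2-W+\eta^2$ and $H_+=H_-+2\eta^2$. The Bogoliubov frequencies $0=\omega_{(0)}\le\omega_{(1)}\le\cdots$ solve $H_-f=h^2\omega^2H_+^{-1}f$. Writing $f=\eta\varphi$ and using $H_-\eta=0$, we find that their squares are the min-max values of $A[\varphi]/B[\varphi]$, where

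$$
\begin{aligned}
A[\varphi]&=\int\eta^2|\nabla\varphi|^2,\\
B[\varphi]&=2\langle\eta\varphi,H_+^{-1}\eta\varphi\rangle=\sup_w\Big\{2\int\eta^2\varphi w-G[w]\Big\},\\
G[w]&=\int\eta^4w^2+\frac{h^2}4\int\eta^2|\nabla w|^2 .
\end{aligned} \tag{10}
$$

The *index* of a quadratic form is the largest dimension of a subspace on which it is negative. Thus $\mathcal N(\lambda)={\rm ind}(A-\lambda B)$.

For $h=0$ we set $A=\int_{W>0}W|\nabla\varphi|^2$ and $B=\int_{W>0}\varphi^2$. This is Stringari's hydrodynamic problem [18], used in Refs. [4–6]. Hydrodynamic forms are defined by closure from functions that are smooth up to the boundary. Functions vanishing near the boundary are also dense, because a logarithmic cutoff costs arbitrarily little energy when the weight vanishes linearly.

*The critical cone:* near the origin, the critical cloud is the cone $Q>0$. Let $q$ be the restriction of $Q$ to the unit sphere, and let $\Sigma=\{q>0\}$. With $t=\ln r$ and $v=r^{-3/2}y(t,\hat{\mathbf x})$ compactly supported in $t$,

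$$
\int_{Q>0}\big(Q|\nabla v|^2-\lambda v^2\big)=\int dt\Big\{\int_\Sigma q\,(\partial_ty)^2+T_\lambda[y]\Big\}, \tag{11}
$$

where $T_\lambda[Y]=\int_\Sigma\big[q\big(|\nabla_SY|^2+\tfrac94Y^2\big)-\lambda Y^2\big]$. The cone has become a uniform waveguide. Its channels solve

$$
-\nabla_S\cdot(q\nabla_SY_j)+\big(\tfrac94q-\lambda\big)Y_j=-\kappa_j(\lambda)\,qY_j,\qquad\int_\Sigma qY_iY_j=\delta_{ij}. \tag{12}
$$

Since $Q$ is nondegenerate, $\nabla_Sq\ne0$ on $\partial\Sigma$. The proof of Eq. (9) therefore applies on the sphere. It shows that for every $s>0$,

$$
\int_\Sigma Y^2\le s\int_\Sigma q|\nabla_SY|^2+C_s\int_\Sigma qY^2 . \tag{13}
$$

Combined with Rellich's theorem on $\{q>\tau^2\}$, it also shows that the form domain embeds compactly in $L^2(\Sigma)$. Hence the $Y_j$ are complete and $\kappa_1\ge\kappa_2\ge\cdots\to-\infty$. Each $\kappa_j$ is continuous and increasing in $\lambda$. We define

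$$
\mathcal K(\lambda)=\sum_{j:\,\kappa_j(\lambda)>0}\sqrt{\kappa_j(\lambda)} . \tag{14}
$$

The first channel opens at the lowest eigenvalue $\Lambda>0$ of $-\nabla_S\cdot q\nabla_S+\frac94q$ on $\Sigma$. By Eq. (11), this threshold is a sharp Hardy constant,

$$
\Lambda=\inf_v\frac{\int_{Q>0}Q|\nabla v|^2}{\int_{Q>0}v^2}. \tag{15}
$$

**Counting law.** *Let $V$ be as in Sec. II and fix $\lambda_{\max}$. There are constants $C$ and $\epsilon_0$ such that, for $h\ge0$, $0<|\epsilon|+h\le\epsilon_0$, and $0\le\lambda\le\lambda_{\max}$,*

$$
\Big|\mathcal N(\lambda)-\frac L\pi\,\mathcal K(\lambda)\Big|\le C,\qquad L=\frac12\ln\frac1{|\epsilon|+h}. \tag{16}
$$

*If instead the level $V=\mu_c$ is nonempty and contains no critical point, then $\mathcal N(\lambda)\le C$.*

In summary, the critical point behaves as a waveguide of length $L$, and Eq. (16) counts its standing waves. The next two sections prove it.

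## IV. Quantum pressure

Let $P_+=W+2Z$ and $P_-=W-Z$. On functions supported in $\varrho^2\ge Kh$, define

$$
\mathcal F_\pm[u]=\int_{P_\pm>0}\Big[(1\pm C\delta)P_\pm|\nabla u|^2-(\lambda\mp C_K\delta)u^2\Big], \tag{17}
$$

where $C_K$ may depend on $K$. We take $K$ large enough that $C\delta\le\frac12$ and $C_0\zeta\le Z$ on this region. We claim that

$$
{\rm ind}\,\mathcal F_+\le\mathcal N(\lambda)\le{\rm ind}\,\mathcal F_-+C_K. \tag{18}
$$

For $h=0$ both forms equal $A-\lambda B$, so we assume $h>0$.

*Upper bound:* dropping the kinetic term in $\langle f,H_-f\rangle$, with $f=\sigma\eta\varphi$, gives

$$
\int(\eta^2-W)\sigma^2\eta^2\varphi^2\le h^2\int\eta^2\big(\sigma^2|\nabla\varphi|^2+|\nabla\sigma|^2\varphi^2\big) \tag{19}
$$

for every bounded Lipschitz function $\sigma$. Let $\vartheta$ be a cutoff in $W/\zeta$, equal to $1$ for $W\le-\zeta$ and to $0$ for $W\ge0$. Its gradient is supported in the layer $\mathcal S=\{-\zeta<W\le0\}$. There $h^2|\nabla\vartheta|^2\le C\zeta\le C\eta^2$, by Eq. (8c).

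We first replace $B$ by a local form. Equation (19), applied to $w$ with $\sigma=\vartheta$, gives

$$
\int_{W\le-\zeta}|W|\eta^2w^2\le h^2\int\eta^2|\nabla w|^2+C\int_{\mathcal S}\eta^4w^2 .
$$

Hence $G[w]\ge\int U\eta^2w^2$, where $U=\eta^2$ for $W>0$, $U=c\eta^2$ on $\mathcal S$, and $U=c|W|$ for $W\le-\zeta$. Maximizing pointwise in Eq. (10), we obtain

$$
B[\varphi]\le\int\beta\varphi^2,\qquad
\beta=\begin{cases}1,&W>0,\\ C,&\text{on }\mathcal S,\\ C\eta^2/|W|,&W\le-\zeta .\end{cases} \tag{20}
$$

Next we separate the quantum core. Choose $\chi_1^2+\chi_2^2=1$, with $\chi_1$ supported in $\varrho^2\le4Kh$, $\chi_2$ supported in $\varrho^2\ge Kh$, and $|\nabla\chi_i|\le C/\varrho$. The IMS localization formula [19] reads

$$
A[\varphi]=\sum_iA[\chi_i\varphi]-\int\eta^2\varphi^2\sum_i|\nabla\chi_i|^2 .
$$

Since $\eta^2/\varrho^2\le C\beta$ on $D$, the count $\mathcal N(\lambda)$ is at most the sum of the indices of

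$$
A[\varphi]-\int\big(\lambda+C\,\mathbf 1_{\varrho^2\le4Kh}\big)\beta\varphi^2
$$

on the two supports.

On the first support, $W\le C_Kh$ and $\beta\le C\eta^2/\zeta\le C\eta^2/h$. In terms of $f=\eta\varphi$, the form is at least $\int(|\nabla f|^2-C_Kf^2/h)$ on a ball of radius $C_K\sqrt h$. By scaling, its index is bounded.

On the second support we use Eq. (19) with $\sigma=\vartheta/\zeta$. Here $h^2/\zeta^2=\delta^4$ and

$$
h^2|\nabla\sigma|^2\le C\,\mathbf 1_{\mathcal S}/\zeta+C\delta^8\vartheta^2/\zeta .
$$

Where $W\le-\zeta$, the last term is absorbed by the left side of Eq. (19), because $\delta$ is small. On $\mathcal S$ we have $\eta^2\le C\zeta$. Using $1/|W|\le|W|/\zeta^2$ in the exterior, we find

$$
\int_{W\le-\zeta}\frac{\eta^2\varphi^2}{|W|}\le C\int\delta^4\eta^2|\nabla\varphi|^2+C\int_{\mathcal S}\varphi^2 . \tag{21}
$$

Now apply Eq. (9) with $P=W+\zeta$ and $\tau=2\delta$. By Eq. (8c), $P\le C\eta^2$ wherever $P>0$. The part of $\int\delta\varphi^2$ that lies in $-\zeta<W\le Z$ is absorbed on the left. Together with Eq. (21), this gives

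$$
\int_{W\le Z}\beta\varphi^2\le C\int\delta\,\eta^2|\nabla\varphi|^2+C\int_{W>Z}\delta\varphi^2 . \tag{22}
$$

Finally, $\eta^2\ge P_-$ by Eq. (8a), and $\mathbf 1_{\varrho^2\le4Kh}\le C_K\delta$. The form on the second support is therefore at least $\mathcal F_-$, evaluated on the restriction of $\varphi$ to $P_->0$. This proves the upper bound in Eq. (18).

*Lower bound:* given a smooth $u$ admissible for $\mathcal F_+$, set

$$
\varphi=\vartheta_{\rm out}u,\qquad w=\vartheta_{\rm in}u/W .
$$

The cutoff $\vartheta_{\rm out}$ rises from $0$ at $W=-Z$ to $1$ at $W=-Z/2$. The cutoff $\vartheta_{\rm in}$ rises from $0$ at $W=Z/2$ to $1$ at $W=Z$. Both gradients are at most $C\varrho/Z$.

On the support of $\varphi$ we have $\eta^2\le P_+$. Equation (8b) gives $\eta^2|\nabla\vartheta_{\rm out}|^2\le C\delta^4$. Thus

$$
A[\varphi]\le\int_{P_+>0}\big[(1+\delta)P_+|\nabla u|^2+C\delta u^2\big].
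$$

On the support of $w$ we have $|\eta^2/W-1|\le C\delta^2$, and

$$
2\eta^2\varphi w-\eta^4w^2=u^2\big[1-(1-\vartheta_{\rm in}\eta^2/W)^2\big].
$$

This expression is nonnegative, and it is at least $(1-C\delta^4)u^2$ for $W\ge Z$. The gradient term satisfies

$$
h^2\eta^2|\nabla w|^2\le C\delta^8P_+|\nabla u|^2+C\delta^6u^2 .
$$

The missing integral of $u^2$ over $0<P_+<3Z$ is controlled by Eq. (9) with $\tau=2\delta$. Inserting $w$ in Eq. (10) gives $A[\varphi]-\lambda B[\varphi]\le\mathcal F_+[u]$. Since $u\mapsto\varphi$ is linear, the lower bound follows.

In summary, up to a bounded number of core modes, quantum pressure only displaces the surface and changes the coefficients by a relative amount $O(\delta)$.

## V. Mode counting

We now show that both indices in Eq. (18) equal $L\mathcal K/\pi+O(1)$. The constant $K$ is fixed, and $P$ denotes $P_\pm$. Put $R=e^{-L}=(|\epsilon|+h)^{1/2}$, choose a large $K_1$, and let $\mathcal A$ be the annulus $K_1R<r<1/K_1$.

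For a lower bound on the index, we keep only functions supported near $\mathcal A$. For an upper bound, we apply IMS localization to three pieces: $r<2K_1R$, $\mathcal A$, and $r>1/(2K_1)$. Since $P\le Cr^2$ in the overlaps, localization adds a bounded potential supported there.

*Inner and outer pieces:* in each of these, $\varrho$ is comparable to a constant $\varrho_*$, namely $R$ or $1$. The piece has diameter $O(\varrho_*)$ within $P>0$, and the form is at least $\int(\frac12P|\nabla u|^2-Mu^2)$ for a constant $M$.

Equation (9), with a small constant $\tau$, gives

$$
\int u^2\le2\int_{P\ge\tau^2\varrho^2}u^2+C\tau\int P|\nabla u|^2 .
$$

Cover the part of the piece where $P\ge\tau^2\varrho^2$ by $O(s^{-3})$ disjoint cubes of side $s\varrho_*$. For small $s$, Eq. (5) ensures that $P\ge c\tau^2\varrho_*^2$ on every cube. If $u$ has zero mean on each cube, Poincaré's inequality yields

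$$
\int u^2\le C(\tau+s^2/\tau^2)\int P|\nabla u|^2 ,
$$

where the constants may now depend on $K_1$. Choosing first $\tau$ and then $s$ small makes the form nonnegative on a subspace of bounded codimension. Both pieces therefore have bounded index.

At a level with no critical point, all the preceding arguments apply with $\varrho\equiv1$, and only the outer piece is present. This proves the last sentence of the counting law.

*Straightening the annulus:* on $\mathcal A$, enlarged by a fixed factor at each end, $P=Q+E$ with

$$
|\nabla^jE|\le C\gamma\,r^{2-j}\quad(j=0,1,2),\qquad \gamma(r)=r+(R/r)^{1/3}. \tag{23}
$$

Here $\gamma\le CK_1^{-1/3}$ and $|\nabla Q|\ge cr$. Following Moser [20], we integrate the vector field

$$
-\frac{E\,\nabla(Q+sE)}{|\nabla(Q+sE)|^2}
$$

from $s=0$ to $s=1$. The function $Q+sE$ is constant along its trajectories. The resulting diffeomorphism $\Psi$ therefore satisfies

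$$
P\circ\Psi=Q,\qquad|\Psi(\mathbf x)-\mathbf x|\le C\gamma r,\qquad D\Psi=I+O(\gamma).
$$

In terms of $v=u\circ\Psi$, our form is that of Eq. (11), on an interval of length $L'=L+O(1)$, plus an error. The error is bounded by

$$
\int dt\,\gamma\int_\Sigma\Big[Cq\big((\partial_ty)^2+|\nabla_Sy|^2\big)+My^2\Big].
$$

The constant $C$ is independent of $K_1$. The constant $M$ may depend on $K_1$, and it includes the localization potential.

*Separating the channels:* expand $y=\sum_jc_j(t)Y_j$. Equation (13) absorbs $My^2$ into the angular gradient term, at the cost of a multiple of $qy^2$. It also gives

$$
\int_\Sigma q|\nabla_Sy|^2\le2T_\lambda[y]+C\int_\Sigma qy^2 .
$$

The error is thus bounded by a form that is diagonal in the same basis. With a new constant $M$, our form lies between

$$
\sum_j\int dt\,\Big\{(1\pm C\gamma)\,c_j'^2-\big[\kappa_j\mp\gamma(C|\kappa_j|+M)\big]c_j^2\Big\}. \tag{24}
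$$

Fix $K_1$ so that $\gamma\le1$ and $C\gamma\le\frac12$. Every channel with $\kappa_j\le-2M$ is then nonnegative. Only a bounded number of channels remain, and their $|\kappa_j|$ are bounded.

*Counting in one channel:* shift $t$ to the interval $[0,L']$, on which $\gamma\le C(e^{-t/3}+e^{-(L'-t)/3})$. Impose $c=0$ at $t_0$, $L'/2$, and $L'-t_0$, with $t_0$ a large constant. This changes the index by at most three, and the two end intervals contribute $O(1)$.

On $[t_0,L'/2]$, integration by parts gives

$$
\int e^{-t/3}c^2\le36\int e^{-t/3}c'^2 .
$$

The channel form therefore lies between two forms $\int(p\,c'^2-\kappa c^2)$ with $p=1\pm Ce^{-t/3}\ge\frac12$. For $\kappa\le0$ these have index zero.

For $\kappa>0$, the index is the number of interior zeros of the solution of $(pc')'+\kappa c=0$ that vanishes at $t_0$. Its Prüfer angle, defined by $\tan\phi=\sqrt\kappa\,c/(pc')$, obeys

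$$
\phi'=\sqrt\kappa\,\big(p^{-1}\cos^2\phi+\sin^2\phi\big)=\sqrt\kappa\,\big[1+O(e^{-t/3})\big].
$$

There are thus $\sqrt\kappa\,L/2\pi+O(1)$ zeros, uniformly down to $\kappa=0$. The other half of the interval contributes the same number. Summing over channels and using Eq. (18) proves Eq. (16).

The same proof covers a scan that deforms the trap, with the origin following the critical point. The traps must obey the hypotheses of Sec. II uniformly, and their Hessians must differ from the one in $Q$ by $O((|\epsilon|+h)^{1/8})$. Such a difference is absorbed in Eq. (23), because $\gamma\ge R^{1/4}$.

In summary, all errors decay exponentially from the two ends of the waveguide. This is why they change the count by only a bounded amount.

## VI. Signatures of the transitions

*The dip:* fix $\lambda_{\max}>\Lambda$. We have $\mathcal N(\omega_{(n)}^2)\le n$, and $\mathcal N(\lambda)>n$ for $\lambda>\omega_{(n)}^2$. Equation (16) and the continuity of $\mathcal K$ therefore give a quantization rule for every mode below $\lambda_{\max}$:

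$$
\Big|\frac L\pi\,\mathcal K(\omega_{(n)}^2)-n\Big|\le n_0 . \tag{25}
$$

The integer $n_0$ is independent of $\epsilon$ and $h$.

Let $\nu$ be the number of components of $\Sigma$. It is two for a neck, where the components are antipodal, and one otherwise. On each component the first channel is nondegenerate. Perturbation theory gives

$$
\kappa_1=\frac{\lambda-\Lambda}{\bar q}+O\big((\lambda-\Lambda)^2\big),\qquad \bar q=\frac{\int qY_1^2}{\int Y_1^2}\bigg|_{\lambda=\Lambda}.
$$

Hence, for $n_0<n\le cL$,

$$
\omega_{(n)}^2=\Lambda+\bar q\,\Big(\frac{\pi n'}{\nu L}\Big)^2\Big[1+O\Big(\frac{n^2}{L^2}\Big)\Big],\qquad|n'-n|\le n_0 . \tag{26}
$$

The remaining modes, $n\le n_0$, satisfy $\omega_{(n)}^2\le\Lambda+C/L^2$.

Every fixed mode beyond the first $n_0+1$ thus approaches the floor $\sqrt\Lambda$ from above, on both sides of the transition. For $h=0$ the result is a cusp.

For $h>0$ there is still a dip. At fixed $V$, for $n>n_0$ and small $h$,

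$$
\omega_{(n)}(\epsilon,h)>\omega_{(n)}(0,h)\qquad\text{whenever}\qquad h^{(n-n_0)/(n+n_0)}<|\epsilon|\le\epsilon_0 . \tag{27}
$$

Indeed, if this failed, Eq. (25) and the monotonicity of $\mathcal K$ would give $(n-n_0)/L(\epsilon)\le(n+n_0)/L(0)$. That contradicts the stated range of $\epsilon$.

*The floor:* trial functions in Eq. (15) bound $\Lambda$ from above. For lower bounds we use Jacobi's inequality

$$
\int Q|\nabla v|^2\ge-\int v^2\,\frac{\nabla\cdot(Q\nabla U)}{U},
$$

valid for any smooth $U>0$ on the cone. With $U=\Gamma^{-\alpha}$, it gives

$$
\Lambda\ge\inf_{Q>0}\ \alpha\Big[\frac{\nabla Q\cdot\nabla\Gamma+Q\nabla^2\Gamma}{\Gamma}-(\alpha+1)\frac{Q|\nabla\Gamma|^2}{\Gamma^2}\Big]. \tag{28}
$$

For hollowing, let $S=\sum_ia_i$. Take $\Gamma=Q$ and $\alpha=S/4a_{\max}$, and use $|\nabla Q|^2\le2a_{\max}Q$. For the upper bound take $v=v(r)$, and use $\inf\int r^4v'^2dr/\int r^2v^2dr=9/4$. The result is

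$$
\frac{S^2}{8a_{\max}}\le\Lambda\le\frac{3S}8 . \tag{29a}
$$

For an axisymmetric puncture, $Q=(ar_\perp^2-bz^2)/2$. Take $\alpha=3/4$ and $\Gamma=r_\perp^2+z^2/2$. Since $|\nabla\Gamma|^2\le4\Gamma$, the bracket in Eq. (28) is at least $ar_\perp^2/\Gamma$. For the upper bound take $v=v(r_\perp)$. The thickness of the cone is proportional to $r_\perp$, and the mean of $Q$ across it is $ar_\perp^2/3$. Therefore

$$
\frac{3a/4}{1+a/2b}\le\Lambda\le\frac{3a}4 . \tag{29b}
$$

For an axisymmetric neck, $Q=(az^2-br_\perp^2)/2$. Take $\alpha=3/4$ and $\Gamma=z^2+5r_\perp^2/8$, so that the bracket is at least $3az^2/4\Gamma$. For the upper bound take $v=v(z)$. The cross section has area proportional to $z^2$, and the mean of $Q$ over it is $az^2/4$. Therefore

$$
\frac{9a/16}{1+5a/8b}\le\Lambda\le\frac{9a}{16} . \tag{29c}
$$

Rescaling $x_i$ by $|a_i|^{-1/2}$ in Eq. (15) shows that $\Lambda$ is nondecreasing in each $|a_i|$. Equations (29b) and (29c) therefore bound the floor of every saddle, axisymmetric or not.

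*Identifying hollowing:* the dip occurs at all three transitions, so it does not by itself establish hollowing. The growth of $\mathcal K$ does distinguish the cases.

For hollowing, $q\ge q_{\min}>0$. Comparison with spherical harmonics leaves $O(\lambda)$ open channels, each with $\kappa_j\le\lambda/q_{\min}$. Hence $\mathcal K\le C\lambda^{3/2}$ for large $\lambda$.

For a saddle, place $c\lambda$ disjoint bumps of diameter $d=M/\lambda$ along $\partial\Sigma$, each at a distance of order $d$ from it. For large $M$ and $\lambda$, each bump satisfies

$$
-T_\lambda[Y]\ge\frac\lambda2\int Y^2\ge c\lambda^2\int qY^2 .
$$

By the min-max principle, at least $c\lambda$ channels have $\kappa_j\ge c\lambda^2$. Hence $\mathcal K\ge c\lambda^2$.

In summary, modes accumulate at each of the three topological transitions and never at a regular level. Hollowing is the only one of the three for which $\mathcal K=O(\lambda^{3/2})$.

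## VII. Experimental realizations and outlook

An ellipsoidal version of the bubble trap [1,6] is

$$
V=m\omega_0^2\sqrt{\tfrac14\Big(\sum_i\alpha_ix_i^2-\Delta\Big)^2+\Omega_b^2}.
$$

It hollows with $a_i=\alpha_i\omega_0^2\Delta/\sqrt{\Delta^2+4\Omega_b^2}$. In the spherical limit the two sides of Eq. (29a) coincide. For $\alpha_i=1$ and $\Omega_b=\Delta$ they give $\sqrt\Lambda\approx0.71\,\omega_0$.

Anisotropy lowers the floor at fixed mean curvature $\bar a=S/3$. Write $q=\bar a/2+q_2$, where $q_2$ is a quadrupole with spherical mean square $\sum_i(a_i-\bar a)^2/30$. The perturbation maps the constant angular function to $\frac94q_2$, across a gap $3\bar a$. To second order,

$$
\Lambda=\frac{9\bar a}8-\frac9{160\,\bar a}\sum_i(a_i-\bar a)^2+\cdots . \tag{30}
$$

Gravity provides a puncture. References [5,6] identify a critical field at which the density at the top of a shell vanishes, but treat the modes only for weak fields. For $V=V_b(r)+mgz$, the hole opens at the saddle above the trap center, at the radius $r_s$ where $V_b'(r_s)=-mg$. There $a=g/r_s$ and $b=V_b''(r_s)/m\equiv\omega_{\rm sh}^2>0$. Equation (29b) becomes

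$$
\frac{3g}{4r_s}\Big(1+\frac{g}{2r_s\omega_{\rm sh}^2}\Big)^{-1}\le\Lambda\le\frac{3g}{4r_s}. \tag{31}
$$

When the sag $g/\omega_{\rm sh}^2$ is small compared with $r_s$, the floor is $\sqrt3/2$ times the frequency of a pendulum of length $r_s$. The interaction strength enters only by setting the field at which the transition occurs.

These results have limits. They concern the Bogoliubov spectrum of a single-component GP condensate, and they exclude degenerate critical points and the birth of a new droplet at a local minimum. We have not computed $n_0$. A bounded number of the lowest modes, including the zero-frequency phase mode, can remain below the floor, and we do not claim a dip for each of them. The approach to the floor is logarithmic, so present condensates should show a rounded dip that stops well above it.

Determining the bounded term in Eq. (16) would give the individual low-lying frequencies. A further natural step is to follow the accumulating modes during a finite-time ramp, where they may bear on the adiabaticity of shell inflation [6,9].
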